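\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathop{}\!\mathrm d}
\newcommand{\defeq}{\coloneqq}
\let\phi\varphi
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Reconstruction for the $O(N)$ model]
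{Critical and near-critical reconstruction for the spin $O(N)$ model on trees
and sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For the classical $O(N)$ ferromagnet with $N\ge2$ on an arbitrary locally
  finite tree, we prove that the free state is extremal if and only if an
  explicit electrical network is recurrent. In particular, the Kesten--Stigum
  bound is sharp for the XY and Heisenberg models, for all degrees. On regular
  trees we find the exact asymptotics at and near the threshold. We also
  determine the critical temperature of the diluted vector spin glass with
  Haar distributed couplings, and the threshold for angular synchronisation
  with von Mises noise on sparse random graphs. The main step is an optimal
  hypercontractivity estimate for the von Mises--Fisher kernel.
\end{abstract}

\maketitle

\section{Introduction}

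This paper is about the reconstruction problem for the spin $O(N)$ model on
trees: do the spins far from the root retain information about the spin at the
root? We answer this question for every $N\ge2$, every temperature and every
locally finite tree, the critical cases included. We then describe the
transition on regular trees and transfer the result to two models on sparse
random graphs.

For a reversible Markov chain with second eigenvalue $\rho$, indexed by the
$d$-ary tree, reconstruction is possible when $d\rho^2>1$, by the work of Kesten
and Stigum \cite{KS}. Whether this bound is sharp depends on the chain. It is
sharp for the Ising model \cite{BRZ,Iof,EKPS}, where Pemantle and Peres
\cite{PP} also settled the critical case on general trees, and for nearly
symmetric binary channels \cite{BCMR}. It is not sharp for Potts models with at
least five states \cite{Sly}. For three and four states, sharpness was proved
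for large degrees in \cite{Sly,MSS}, and a recent preprint \cite{OAI} covers all
degrees for the four-state ferromagnet.

Less is known for spins with values in a sphere. Pemantle and Steif \cite{PS}
located a different transition of the $O(N)$ model on trees, the robust phase
transition, at $d\rho=1$. Reconstruction with spherical labels was studied by
Eldan, Mikulincer and Pieters \cite{EMP}, who gave sufficient conditions for each
of the two phases. If the transition kernel is the heat kernel of the sphere, the
sharpness of the Kesten--Stigum bound follows by combining the entropy criterion
of Gu and Polyanskiy \cite{GP} with the hypercontractivity theorem of Mueller and
Weissler \cite{MW}. The kernel of the $O(N)$ model does not belong to this
semigroup, and the contraction coefficients behind the information-percolation
bounds of \cite{AB,PW} exceed $\rho^2$ for it, asymptotically by a factor of at
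least $N$ at high temperature. To our knowledge, the reconstruction threshold of
the $O(N)$ model was not known for any $N\ge2$.

The same threshold appears in the physics of diluted vector spin glasses. Coolen
et al.\ \cite{Coo}, see also \cite{LR}, predicted the end of the paramagnetic
phase by a bifurcation analysis of the replica equations. Such an analysis
presupposes that no discontinuous transition occurs earlier. We prove the
prediction for Haar distributed couplings. Its counterpart for Ising spins is due
to Guerra and Toninelli \cite{GT}.

Our strategy comes from the work of \v{C}ern\'y and Locher \cite{CL} on level-set
percolation of the Gaussian free field on regular trees. They treat a tree
recursion with a continuum of types as a perturbation of a self-adjoint operator.
Hypercontractivity controls the non-linear terms, the part of the solution
orthogonal to the principal eigenfunction is shown to be quadratically small, and
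the remaining scalar equation has a transcritical bifurcation. We follow this
scheme for the recursion of the conditional law of the root spin. Two things
change. The unknown is now a random function. More importantly, the threshold is
not known in advance, and to find it we need hypercontractivity with the
\emph{optimal} constant. Proving this is the main new step. We view the $O(N)$
kernels at all temperatures as a single solution of an elliptic equation in
$\R^N$, and compare the associated Dirichlet-to-Neumann operators with the one in
Beckner's logarithmic Sobolev inequality \cite{Bec}.

\section{Model and results}

Fix $N\ge2$. Let $S$ be the unit sphere of $\R^N$ and $\nu$ the uniform
probability measure on $S$. For $\beta>0$ and $\sigma,\tau\in S$ we set
\begin{equation}
  z(\beta)\defeq\int e^{\beta\tau_1}\nu(\D\tau),\qquad
  K_\beta(\sigma,\tau)\defeq\frac{e^{\beta\sigma\cdot\tau}}{z(\beta)},\qquad
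  \rho(\beta)\defeq\frac{z'(\beta)}{z(\beta)}.
\end{equation}
$K_\beta$ is the von Mises--Fisher kernel. Since $\rho'$ is a variance, $\rho$
increases strictly from $0$ to $1$. For $N=3$, for instance,
$\rho(\beta)=\coth\beta-1/\beta$. We usually write $K$ and $\rho$ for $K_\beta$
and $\rho(\beta)$.

Let $T$ be a locally finite tree with root $o$. We write $\abs x$ for the
distance from $o$ to $x$ and $T_n$ for $\{x:\abs x=n\}$. The \emph{free state} of
the $O(N)$ model at inverse temperature $\beta$ is the law of the tree-indexed
Markov chain $(\sigma_x)_{x\in T}$ with $\sigma_o\sim\nu$ and transition kernel
$K(\sigma,\tau)\nu(\D\tau)$. It is a Gibbs measure for the Hamiltonian
$-\sum_{x\sim y}\sigma_x\cdot\sigma_y$. The cases $N=2$ and $N=3$ are the XY and
the classical Heisenberg model. We measure the influence of the $n$-th generation
on the root by
\begin{equation}
  I_n\defeq I(\sigma_o;\sigma_{T_n})\quad\text{and}\quad
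  M_n\defeq E\big[\abs{E[\sigma_o\mid\sigma_{T_n}]}^2\big],
\end{equation}
where $I(\cdot\,;\cdot)$ is the mutual information. Both sequences are
non-increasing. Finally, we give the edge from $x\ne o$ to its parent the
conductance $\rho^{2\abs x}$, and denote by $\C_n$ the effective conductance
between $o$ and $T_n$.

Our first result decides the reconstruction problem on all trees.

\begin{theorem}
  \label{thm:tree}
  There is $\kappa=\kappa(N,\beta)>0$, bounded away from zero for $\beta$ in
  compact subsets of $(0,\infty)$, such that for every $T$ and $n\ge1$,
  \begin{equation}
    \label{eq:tree}
    \frac{\C_n}{1+\C_n}\le M_n\le 2I_n\le\frac2\kappa\,\C_n.
  \end{equation}
  The free state is an extremal Gibbs measure if and only if $\lim_n\C_n=0$.
\end{theorem}

Let $\br(T)$ be the branching number of $T$. By \cite{Lyo}, the limit of $\C_n$
is zero if $\br(T)\rho^2<1$ and positive if $\br(T)\rho^2>1$. On regular trees it
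can be computed by the series law. This gives the following.

\begin{corollary}
  The free state is extremal if $\br(T)\rho^2<1$ and not extremal if
  $\br(T)\rho^2>1$. On the $(d+1)$-regular tree, $d\ge2$, it is extremal if and
  only if $d\rho^2\le1$.
\end{corollary}

\begin{remark}
  Rotation invariance alone does not imply such a result. Consider the chain that
  copies the parent spin with probability $p$ and otherwise samples from $\nu$.
  Its second eigenvalue is $p$. A value seen in two different subtrees of the
  root is almost surely the root spin, so reconstruction on the $d$-ary tree is
  possible as soon as $dp>1$.
\end{remark}

The second result describes the critical and near-critical behaviour. Its
constants do not depend on $N$.

\begin{theorem}
  \label{thm:critical}
  Suppose that every vertex of $T$ has $d\ge2$ children, and let
  $\lambda=d\rho(\beta)^2$.
  \begin{enumerate}
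    \item If $\lambda=1$, then $M_n=\frac d{d-1}\,n^{-1}(1+o(1))$ as
    $n\to\infty$.
    \item As $\lambda\downarrow1$, the limit $M_\infty=\lim_nM_n$ satisfies
    \begin{equation}
      M_\infty=\frac d{d-1}\,(\lambda-1)\big(1+O(\sqrt{\lambda-1})\big).
    \end{equation}
  \end{enumerate}
\end{theorem}

Our third result concerns sparse random graphs. Let $d>0$ be real and
$m=\lfloor dn/2\rfloor$. Under $\mathbb P$, the edges $e=1,\dots,m$ are
independent. Each consists of a uniform ordered pair $(i_e,j_e)$ of distinct
elements of $\{1,\dots,n\}$ and an independent Haar distributed $R_e\in SO(N)$.
The partition function of the vector spin glass is
\begin{equation}
  Z_n\defeq\int\prod_{e=1}^mK(\sigma_{i_e},R_e\sigma_{j_e})\,
  \nu^{\otimes n}(\D\sigma).
\end{equation}
It is normalised so that $\mathbb E[Z_n]=1$. For $N=2$ this model is the XY gauge
glass.

Under the planted law $\mathbb P^*$, one first samples
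$\sigma^*\sim\nu^{\otimes n}$. The edges are then sampled as above, except that
$R_e$ has the density $K(\sigma^*_{i_e},R\sigma^*_{j_e})$ with respect to the
Haar measure. The task is to estimate the relative position
$A(\sigma_1^*,\sigma_2^*)$ from the edges. Here $A(\sigma,\tau)$ is the rotation
taking $\tau$ to $\sigma$ if $N=2$, and $A(\sigma,\tau)=\sigma\tau^{\mathsf T}$
if $N\ge3$. For $N=2$ this is the angular synchronisation problem \cite{Sin} with
von Mises noise. With $\norm\cdot_F$ the Frobenius norm, we set
\begin{equation}
  Q_n\defeq\mathbb E^*\big[\norm{\mathbb E^*[A(\sigma^*_1,\sigma^*_2)\mid
  \text{edges}]}_F^2\big].
\end{equation}

\begin{theorem}
  \label{thm:graph}
  Let $\lambda=d\rho(\beta)^2$.
  \begin{enumerate}
    \item If $\lambda\le1$, then $\lim_n n^{-1}\mathbb E[\log Z_n]=0$ and
    $\lim_nQ_n=0$.
    \item If $\lambda>1$, then $\limsup_n n^{-1}\mathbb E[\log Z_n]<0$ and
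    $\liminf_nQ_n\ge N^{-1}(1-\lambda^{-1})^2$.
  \end{enumerate}
\end{theorem}

Hence the quenched and annealed free energies agree exactly when $d\rho^2\le1$,
and synchronisation is possible exactly when $d\rho^2>1$.

All three theorems rest on the following inequality. For a probability measure
$\mu$ on $S$, let $D(\mu)\in[0,\infty]$ be its relative entropy with respect to
$\nu$, and let $K\mu=\int K(\cdot,\tau)\mu(\D\tau)$. We identify measures with
their densities.

\begin{theorem}
  \label{thm:entropy}
  There is $\kappa$ as in Theorem~\ref{thm:tree} such that, for every probability
  measure $\mu$ on $S$,
  \begin{equation}
    \label{eq:entropy}
    D(K\mu)\le\frac{\rho^2D(\mu)}{1+\kappa D(\mu)},
  \end{equation}
  where the right-hand side is $\rho^2/\kappa$ if $D(\mu)=\infty$.
\end{theorem}

\begin{remark}
  The factor $\rho^2$ is optimal, as the densities $1+\varepsilon\sigma_1$ show.
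  The inequality $D(K\mu)\le\rho^2D(\mu)$ is the entropic form of
  hypercontractivity. The $L^p$ form is derived in Remark~\ref{rem:hyper}.
\end{remark}

The paper is organised as follows. Section~\ref{sec:notation} fixes notation and
states the known results that we use. Theorem~\ref{thm:entropy} is proved in
Section~\ref{sec:entropy}, and Theorem~\ref{thm:tree} is deduced from it in
Section~\ref{sec:tree}. In Section~\ref{sec:critical} we separate the principal
component of the recursion from the remainder and prove
Theorem~\ref{thm:critical}. Section~\ref{sec:graph} contains the proof of
Theorem~\ref{thm:graph}.

\section{Notation and useful results}
\label{sec:notation}

We write $\norm\cdot$ for the norm of $L^2(\nu)$, and $\phi=\sum_{k\ge0}\phi_k$
for the decomposition of $\phi\in L^2(\nu)$ into spherical harmonics of degree
$k$. By the Funk--Hecke formula, $K_r$ acts on the harmonics of degree $k$ as
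multiplication by
\begin{equation}
  \rho_k(r)=\frac{\mathrm I_{N/2-1+k}(r)}{\mathrm I_{N/2-1}(r)},
\end{equation}
where $\mathrm I_\alpha$ is the modified Bessel function. We have $\rho_1=\rho$
and $1=\rho_0>\rho_1>\rho_2>\dots>0$. Moreover, $r^{-k}\rho_k(r)$ is smooth and
positive on $[0,\infty)$. For every probability measure $\mu$ on $S$,
\begin{equation}
  \label{eq:Kbounds}
  e^{-2r}\le K_r\mu\le e^{2r}.
\end{equation}

The one deep result that we use is Beckner's conformally invariant logarithmic
Sobolev inequality.

\begin{proposition}[\cite{Bec}]
  \label{prop:beckner}
  For every smooth $\phi:S\to\R$ with $\norm\phi=1$,
  \begin{equation}
    \int\phi^2\log\phi^2\D\nu\le2\sum_{k\ge1}\Delta_k\norm{\phi_k}^2,
    \qquad\Delta_k\defeq\sum_{j=0}^{k-1}\frac{N-1}{N-1+2j}.
  \end{equation}
\end{proposition}

Note that $\Delta_1=1$, and that $k-\Delta_k\ge2/(N+1)$ for $k\ge2$.

We also use three standard facts from information theory. The first is the data
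processing inequality, which gives $D(K_r\mu)\le D(\mu)$. The second is Pinsker's
inequality $\norm{f-1}_{L^1}^2\le2\int f\log f$, valid for a density $f$ on any
probability space. The third is that
\begin{equation}
  \label{eq:subadd}
  I(X;Y_1,\dots,Y_j)\le\sum_{i=1}^jI(X;Y_i)
\end{equation}
whenever $Y_1,\dots,Y_j$ are conditionally independent given $X$.

The letters $c,C,\dots$ stand for positive finite constants that may change from
line to line. They may depend on $N$ and $\beta$, and in
Sections~\ref{sec:critical} and~\ref{sec:graph} also on $d$.

\section{Entropy contraction for the von Mises--Fisher kernel}
\label{sec:entropy}

Here we prove Theorem~\ref{thm:entropy}. As in Gross's approach to
hypercontractivity \cite{Gro}, we differentiate the entropy along a family of
kernels. The kernels $K_r$ do not form a semigroup, and an elliptic equation takes
the place of the semigroup property.

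For a finite signed measure $\mu$ on $S$, define
\begin{equation}
  \label{eq:U}
  U(x)\defeq\frac1{z(\abs x)}\int e^{x\cdot\tau}\mu(\D\tau),\qquad x\in\R^N,
\end{equation}
so that $U(r\sigma)=K_r\mu(\sigma)$. The numerator and the denominator are both
smooth solutions of $\Delta F=F$. Writing $z$ for $z(\abs x)$, we deduce that
\begin{equation}
  \label{eq:pde}
  \dv(z^2\nabla U)=0\quad\text{in }\R^N.
\end{equation}
If the density of $\mu$ is a spherical harmonic of degree $k$, this equation
becomes
\begin{equation}
  \label{eq:ode}
  \rho_k''+\Big(\frac{N-1}r+2\rho\Big)\rho_k'=\frac{k(k+N-2)}{r^2}\,\rho_k.
\end{equation}

The first lemma is a monotonicity property of ratios of Bessel functions. It has
a short direct proof.

\begin{lemma}
  \label{lem:riccati}
  For all $k\ge1$ and $r>0$,
  $\rho_k'(r)/\rho_k(r)\ge k\,\rho'(r)/\rho(r)$.
\end{lemma}

\begin{proof}
  The function $y_k=r\rho_k'/\rho_k$ is smooth on $[0,\infty)$ with $y_k(0)=k$.
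  By \eqref{eq:ode},
  \begin{equation}
    ry_k'+y_k^2+(N-2+2r\rho)\,y_k=k(k+N-2).
  \end{equation}
  Hence $v=1-y_1$ and $u=y_k-ky_1$ satisfy
  \begin{align}
    rv'+(y_1+N-1)\,v&=2r\rho\,y_1,\label{eq:v}\\
    ru'+(y_k+ky_1+N-2+2r\rho)\,u&=k(k-1)(1-y_1^2).\label{eq:u}
  \end{align}
  Both equations have the form $rw'+pw=q$ with $p(0)>0$. The factor
  $J(r)=\exp\int_1^rp(t)t^{-1}\D t$ tends to $0$ as $r\downarrow0$, and
  $(Jw)'=Jq/r$. Therefore $q\ge0$ implies $w\ge0$. Since $\rho'>0$, we have
  $y_1>0$, and \eqref{eq:v} gives $y_1\le1$. Then \eqref{eq:u} gives $u\ge0$.
\end{proof}

For smooth $\phi:S\to\R$ we set
\begin{equation}
  \mathcal E(\phi)\defeq2\sum_{k\ge1}k\norm{\phi_k}^2.
\end{equation}
Let $B_r$ be the closed ball of radius $r$ around the origin, and let $\omega(r)$
be $z(r)^2$ times the surface area of $\partial B_r$.

\begin{lemma}
  \label{lem:dirichlet}
  If $V$ is smooth on $B_r$ and $\phi(\sigma)=V(r\sigma)$, then
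  \begin{equation}
    \int_{B_r}\abs{\nabla V}^2z^2\D x\ge
    \omega(r)\,\frac{\rho'(r)}{2\rho(r)}\,\mathcal E(\phi).
  \end{equation}
\end{lemma}

\begin{proof}
  The function $V_j(x)=\sum_{k\le j}\rho_k(\abs x)\phi_k(x/\abs x)/\rho_k(r)$ is
  of the form \eqref{eq:U}, so it solves \eqref{eq:pde}. By Green's formula and
  orthogonality,
  \begin{equation}
    \int_{B_r}\nabla V\cdot\nabla V_j\,z^2\D x
    =\int_{B_r}\abs{\nabla V_j}^2z^2\D x
    =\omega(r)\sum_{k=1}^j\frac{\rho_k'(r)}{\rho_k(r)}\norm{\phi_k}^2.
  \end{equation}
  As $\int_{B_r}\abs{\nabla(V-V_j)}^2z^2\D x\ge0$, this quantity is at most
  $\int_{B_r}\abs{\nabla V}^2z^2\D x$. We apply Lemma~\ref{lem:riccati} and let
  $j\to\infty$.
\end{proof}

Proposition~\ref{prop:beckner} implies $D(\phi^2)\le\mathcal E(\phi)$ when
$\norm\phi=1$. The critical case requires a lower bound on the deficit. To obtain
it, we treat the first harmonic and the higher ones separately.

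\begin{lemma}
  \label{lem:deficit}
  For every $L>1$ there is $c_L>0$, depending only on $N$ and $L$, such that every
  smooth $\phi$ with $\norm\phi=1$ and $L^{-1}\le\phi\le L$ satisfies
  \begin{equation}
    \mathcal E(\phi)-D(\phi^2)\ge c_L\,D(\phi^2)^2.
  \end{equation}
\end{lemma}

\begin{proof}
  In this proof the constants depend only on $N$ and $L$. Write
  $\phi=\phi_0(1+u)$ and $u=u_1+v$, where $u_1$ is linear and $v$ contains the
  degrees $k\ge2$. Set $s=\norm u^2$, so that $\phi_0^2=(1+s)^{-1}$. Since
  $\phi_0\ge L^{-1}$, the quantities $s$, $\norm u_\infty$, $\norm{u_1}_\infty$
  and $\norm v_\infty$ are bounded by a constant. Let $\delta$ be the deficit
  $\mathcal E(\phi)-D(\phi^2)$. By Proposition~\ref{prop:beckner},
  \begin{equation}
    \label{eq:def1}
    \delta\ge2\sum_{k\ge2}(k-\Delta_k)\norm{\phi_k}^2\ge c\norm v^2.
  \end{equation}

  The function $t\mapsto2(1+t)^2\log(1+t)$ has a negative fourth derivative on
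  $(-1,\infty)$. It is therefore bounded above by its Taylor polynomial
  $2t+3t^2+\frac23t^3$. Using $\int u\D\nu=0$, we obtain
  \begin{equation}
    \label{eq:def2}
    D(\phi^2)\le\phi_0^2\Big(2s+\frac23\int u^3\D\nu
    -\big((1+s)\log(1+s)-s\big)\Big).
  \end{equation}
  In particular $D(\phi^2)\le Cs$. Since $\int u_1^3\D\nu=0$ and
  $\norm{u_1^2}\le Cs$,
  \begin{equation}
    \abs[\Big]{\int u^3\D\nu}
    =\abs[\Big]{\int(3u_1^2v+3u_1v^2+v^3)\D\nu}
    \le C\big(s\norm v+\norm v^2\big).
  \end{equation}
  Moreover $\mathcal E(\phi)\ge2\phi_0^2s$ and $(1+s)\log(1+s)-s\ge cs^2$. Hence
  \eqref{eq:def2} yields
  \begin{equation}
    \delta\ge cs^2-C\big(s\norm v+\norm v^2\big)\ge c's^2-C'\norm v^2.
  \end{equation}
  Together with \eqref{eq:def1}, this gives $\delta\ge cs^2\ge c'D(\phi^2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
  We may assume $\mu\ne\nu$. Then $H(r)\defeq D(K_r\mu)$ is positive for all
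  $r>0$, because no $\rho_k(r)$ vanishes. Let $U$ be as in \eqref{eq:U}. It is
  positive, and by \eqref{eq:pde},
  \begin{equation}
    \dv\big(z^2\nabla(U\log U)\big)=z^2\frac{\abs{\nabla U}^2}U
    =4z^2\abs{\nabla\sqrt U}^2.
  \end{equation}
  The integral of the left-hand side over $B_r$ is $\omega(r)H'(r)$.
  Lemma~\ref{lem:dirichlet} with $V=\sqrt U$ therefore gives
  \begin{equation}
    H'(r)\ge\frac{2\rho'(r)}{\rho(r)}\,\mathcal E\big(\sqrt{K_r\mu}\big),
  \end{equation}
  and consequently
  \begin{equation}
    \label{eq:monotone}
    \frac{\D}{\D r}\frac{\rho(r)^2}{H(r)}\le-2\rho(r)\rho'(r)\,
    \frac{\mathcal E(\sqrt{K_r\mu})-H(r)}{H(r)^2}.
  \end{equation}
  The last fraction is non-negative for all $r$. By \eqref{eq:Kbounds} and
  Lemma~\ref{lem:deficit}, it is at least $c_L$ for $r\le\beta+1$, where
  $L=e^{\beta+1}$. We integrate \eqref{eq:monotone} from $\beta$ to $r>\beta+1$
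  and use $H(r)\le D(\mu)$ to get
  \begin{equation}
    \frac{\rho(\beta)^2}{D(K_\beta\mu)}\ge\frac{\rho(r)^2}{D(\mu)}+\kappa,
    \qquad\kappa\defeq c_L\big(\rho(\beta+1)^2-\rho(\beta)^2\big).
  \end{equation}
  Letting $r\to\infty$ proves \eqref{eq:entropy}. For $\beta$ in a compact set,
  one value of $L$ can be used throughout.
\end{proof}

\begin{remark}
  \label{rem:hyper}
  For $1<p\le q<\infty$, the operator $K$ is a contraction from $L^p(\nu)$ to
  $L^q(\nu)$ if and only if $\rho^2\le(p-1)/(q-1)$. Necessity follows by testing
  $1+\varepsilon\sigma_1$. For sufficiency, take a bounded density $f$ and $t>1$.
  Then
  $\dv(z^2\nabla U^t)=4(1-t^{-1})z^2\abs{\nabla U^{t/2}}^2$. With
  $\Ent(g)=\int g\log(g/\!\int g\D\nu)\D\nu$, Lemma~\ref{lem:dirichlet} and
  Proposition~\ref{prop:beckner} give
  \begin{equation}
    \frac{\partial}{\partial r}\int(K_rf)^t\D\nu\ge
    \frac{2(t-1)}t\,\frac{\rho'(r)}{\rho(r)}\Ent\big((K_rf)^t\big).
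  \end{equation}
  It follows that $\norm{K_rf}_{L^{t(r)}}$ is non-decreasing in $r$ for
  $t(r)=1+(p-1)\rho(r)^{-2}$. Its limit as $r\to\infty$ is at most
  $\norm f_{L^p}$.
\end{remark}

\section{Reconstruction on general trees}
\label{sec:tree}

We now derive Theorem~\ref{thm:tree}. The passage from entropy contraction to
non-reconstruction follows \cite{EKPS,GP}, and the comparison with the recursion
for conductances follows \cite{PP}. The lower bound is the second moment argument
of \cite{EKPS}.

Fix $n\ge1$, and let $T(x)$ be the subtree formed by $x$ and its descendants. For
$\abs x\le n$, let $f_x$ be the conditional law of $\sigma_x$ given the spins in
$T_n\cap T(x)$. Set $I_x=E[D(f_x)]$, which is the corresponding mutual
information. For $\abs x=n$ it is infinite.

\begin{lemma}
  \label{lem:recursion}
  For $\abs x<n$, with the sum running over the children $y$ of $x$,
  \begin{equation}
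    I_x\le\sum_y\frac{\rho^2I_y}{1+\kappa I_y}.
  \end{equation}
\end{lemma}

\begin{proof}
  By reversibility, the conditional law of $\sigma_x$ given the spins in
  $T_n\cap T(y)$ is $Kf_y$. These families of spins are conditionally independent
  given $\sigma_x$. Thus \eqref{eq:subadd} gives $I_x\le\sum_yE[D(Kf_y)]$. The
  claim follows from Theorem~\ref{thm:entropy} and the concavity of
  $t\mapsto t/(1+\kappa t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
  Let $C_x$ be $\rho^{-2\abs x}$ times the effective conductance from $x$ to
  $T_n$ inside $T(x)$, with $C_x=\infty$ for $\abs x=n$. The series and parallel
  laws give
  \begin{equation}
    \label{eq:conductance}
    C_x=\sum_y\frac{\rho^2C_y}{1+C_y},\qquad C_o=\C_n.
  \end{equation}
  By Lemma~\ref{lem:recursion} and induction, $\kappa I_x\le C_x$. This is the
  last inequality in \eqref{eq:tree}. The middle one follows from Pinsker's
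  inequality, since $\abs{\int\sigma f_o\D\nu}\le\norm{f_o-1}_{L^1}$.

  For the first inequality we may assume $T_n\neq\emptyset$. Let $\theta$ be the
  unit current flow from $o$ to $T_n$, with $\theta(x)$ the flow into $x$, and set
  $X=\rho^{-n}\sum_{x\in T_n}\theta(x)\sigma_x$. Since
  $E[\sigma_x\cdot\sigma_y]=\rho^{\operatorname{dist}(x,y)}$, we have
  $E[X\cdot\sigma_o]=1$. If $x\wedge y$ is the last common ancestor of $x$ and
  $y$, then
  \begin{equation}
    \begin{split}
      E[\abs X^2]&=\sum_{x,y\in T_n}\theta(x)\theta(y)\rho^{-2\abs{x\wedge y}}\\
      &=1+(1-\rho^2)\sum_{0<\abs x\le n}\theta(x)^2\rho^{-2\abs x}
      \le1+\C_n^{-1}.
    \end{split}
  \end{equation}
  By the Cauchy--Schwarz inequality,
  $1=E[X\cdot E[\sigma_o\mid\sigma_{T_n}]]^2\le(1+\C_n^{-1})M_n$. This completes
  the proof of \eqref{eq:tree}.

  A Gibbs measure is extremal if and only if its tail $\sigma$-field is trivial
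  \cite[Theorem~7.7]{Geo}. Let $\mathcal G_n$ be generated by the spins
  $\sigma_x$ with $\abs x\ge n$. By the Markov property,
  $E[\sigma_o\mid\mathcal G_n]=E[\sigma_o\mid\sigma_{T_n}]$. If $\lim\C_n>0$, this
  backward martingale converges in $L^2$ to a centred, non-zero, tail measurable
  vector, and the free state is not extremal.

  If $\lim\C_n=0$, then by \eqref{eq:conductance} we have $C_x\to0$ as
  $n\to\infty$ for every fixed $x$. For $k<n$, the Markov property and
  \eqref{eq:subadd} give
  \begin{equation}
    I\big((\sigma_x)_{\abs x\le k};(\sigma_x)_{\abs x\ge n}\big)
    \le\sum_{x\in T_k}I_x\le\kappa^{-1}\sum_{x\in T_k}C_x
    \xrightarrow[n\to\infty]{}0.
  \end{equation}
  The tail $\sigma$-field is thus independent of every finite family of spins,
  and so it is trivial.
\end{proof}

\section{Critical and near-critical behaviour on regular trees}
\label{sec:critical}

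In this section we prove Theorem~\ref{thm:critical}. As in
\cite[Section~5]{CL}, we project the recursion onto the principal eigenspace and
show that the remainder is of quadratic order. For discrete spins, second order
expansions of this kind appear in \cite{BCMR,Sly}. All constants below are uniform
for $\beta$ in a small neighbourhood of the solution to $d\rho(\beta)^2=1$.

For $n\ge1$, let $f^{(n)}$ be the conditional density of $\sigma_o$ given
$\sigma_{T_n}$. Its law is rotation invariant and $E[f^{(n)}]=1$. We decompose it
as
\begin{equation}
  f^{(n)}(\sigma)=1+N\hat\sigma_n\cdot\sigma+g_n(\sigma),\qquad
  \hat\sigma_n\defeq\int\sigma f^{(n)}(\sigma)\,\nu(\D\sigma),
\end{equation}
where $g_n$ contains the harmonics of degree at least two. Then
$M_n=E[\abs{\hat\sigma_n}^2]$. We further set
\begin{equation}
  s_n\defeq E\big[\norm{f^{(n)}-1}^2\big],\qquad
  q_n\defeq E\big[\norm{f^{(n)}-1}^4\big],\qquad
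  b_n\defeq E\big[\norm{g_n}^2\big].
\end{equation}
By Bayes' formula and \eqref{eq:Kbounds}, $f^{(n)}\le e^{4\beta d}$, so that
$\norm{f^{(n)}-1}^2\le CD(f^{(n)})$. Theorem~\ref{thm:tree} therefore provides
the a priori estimates
\begin{equation}
  \label{eq:apriori}
  M_n\ge\frac{\C_n}{1+\C_n},\qquad M_n\le s_n\le C\,\C_n,\qquad
  \text{where }\C_n=\Big(\sum_{k=1}^n\lambda^{-k}\Big)^{-1}.
\end{equation}

Let $w_1,\dots,w_d$ be independent copies of $Kf^{(n)}-1$. They are centred, they
satisfy $\norm{Kf^{(n)}-1}_\infty\le C\norm{f^{(n)}-1}$, and they take values in
the convex set
\begin{equation}
  \mathcal W=\Big\{w\in C(S):\int w\D\nu=0,\ e^{-2\beta}\le1+w\le e^{2\beta}\Big\}.
\end{equation}
Consider the configurations on $T_{n+1}$ in the $d$ subtrees of the root. By
Bayes' formula, their joint law has the density
$Y=\int\prod_i(1+w_i)\D\nu$ with respect to the product of their marginal laws,
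and $f^{(n+1)}=Y^{-1}\prod_i(1+w_i)$. Hence, for a functional $\Phi$,
\begin{equation}
  \label{eq:Psi}
  E\big[\Phi(f^{(n+1)})\big]=E\big[\Psi(w_1,\dots,w_d)\big],\qquad
  \Psi\defeq Y\,\Phi\Big(Y^{-1}\prod_{i=1}^d(1+w_i)\Big).
\end{equation}

\begin{lemma}
  \label{lem:expansion}
  Let $\Phi$ be a continuous polynomial on $C(S)$ with $\Phi(1)=0$. Let
  $B_\Phi(w_1,w_2)$ be the term of degree two in each variable in the Taylor
  expansion of $\Psi(w_1,w_2,0,\dots,0)$ at the origin. Then, with constants that
  may also depend on $\Phi$,
  \begin{equation}
    E\big[\Phi(f^{(n+1)})\big]=d\,E\big[\Phi(Kf^{(n)})\big]
    +\binom d2E\big[B_\Phi(w_1,w_2)\big]+O\big(s_n^{3/2}q_n^{1/2}+s_n^3\big).
  \end{equation}
  The sum of the last two terms is $O(s_n^2)$.
\end{lemma}

\begin{proof}
  On $\mathcal W^d$ we have $Y\ge e^{-2\beta d}$. Thus the Fr\'echet derivatives
  of $\Psi$ of any fixed order, for the supremum norm, are bounded there. Let
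  $P_i$ be the operation of setting $w_i=0$, let $L_i$ extract the linear Taylor
  term in $w_i$ at $w_i=0$, and let $R_i=1-P_i-L_i$. For different indices these
  operations commute. We expand $\Psi=\prod_i(P_i+L_i+R_i)\Psi$. Every term
  containing some $L_i$ has mean zero, as the $w_i$ are independent and centred.
  Therefore
  \begin{equation}
    E[\Psi]=\sum_{A\subseteq\{1,\dots,d\}}E[\Psi_A],\qquad
    \Psi_A\defeq\prod_{i\in A}R_i\prod_{i\notin A}P_i\,\Psi.
  \end{equation}
  Taylor's formula gives $\abs{\Psi_A}\le C\prod_{i\in A}\norm{w_i}_\infty^2$, and
  so $E[\Psi_A]=O(s_n^{\abs A})$. The empty set contributes $\Phi(1)=0$. If all
  variables except $w_i$ vanish, then $Y=1$, so each singleton contributes
  $E[\Phi(Kf^{(n)})]$. Finally,
  \begin{equation}
    \abs{\Psi_{\{1,2\}}-B_\Phi(w_1,w_2)}\le
    C\norm{w_1}_\infty^2\norm{w_2}_\infty^2
    \big(\norm{w_1}_\infty+\norm{w_2}_\infty\big),
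  \end{equation}
  and $E[\norm{w_1}_\infty^3]\le C(s_nq_n)^{1/2}$. The other pairs are handled by
  symmetry.
\end{proof}

\begin{lemma}
  \label{lem:system}
  There is $\gamma<1$ such that, for all $n\ge1$,
  \begin{gather}
    b_{n+1}+q_{n+1}\le\gamma\,(b_n+q_n)+Cs_n^2,\label{eq:remainder}\\
    M_{n+1}=\lambda M_n-\frac{d-1}d\lambda^2M_n^2
    +O\big(s_n^{3/2}(b_n+q_n)^{1/2}+s_n^3\big).\label{eq:principal}
  \end{gather}
\end{lemma}

\begin{proof}
  We apply Lemma~\ref{lem:expansion} to $\Phi(f)=\sum_{k\ge2}\norm{f_k}^2$ and to
  $\Phi(f)=\norm{f-1}^4$. For these functionals $\Phi(Kf)\le\rho_2^2\Phi(f)$ and
  $\Phi(Kf)\le\rho^4\Phi(f)$, respectively, when $f$ is a probability density.
  Both $d\rho_2^2$ and $d\rho^4$ are smaller than one when $d\rho^2=1$, and hence
  in a neighbourhood of that point. This proves \eqref{eq:remainder}.

  Now take $\Phi(f)=\abs{\int\sigma f\D\nu}^2$, for which
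  $\Phi(Kf)=\rho^2\Phi(f)$. Write $w_i=a_i\cdot\sigma+v_i$, where $(a_i,v_i)$ is a
  copy of $(N\rho\hat\sigma_n,Kg_n)$. The form $B_\Phi$ is bounded and quadratic
  in each variable, and $E[\norm{v_i}_\infty^2]\le Cb_n$. By the Cauchy--Schwarz
  inequality, discarding $v_1$ and $v_2$ changes $E[B_\Phi]$ by
  $O(s_n^{3/2}b_n^{1/2})$. For small linear arguments,
  \begin{equation}
    \Psi(a_1\cdot\sigma,a_2\cdot\sigma,0,\dots,0)
    =\frac{\abs{a_1+a_2}^2}{N^2(1+a_1\cdot a_2/N)},
  \end{equation}
  and so $B_\Phi(a_1\cdot\sigma,a_2\cdot\sigma)=-2N^{-3}(a_1\cdot a_2)^2$. By
  rotation invariance and independence,
  \begin{equation}
    E[(a_1\cdot a_2)^2]=N^{-1}E[\abs{a_1}^2]^2=N^3\rho^4M_n^2.
  \end{equation}
  The quadratic term is thus $-d(d-1)\rho^4M_n^2$, which is the one in
  \eqref{eq:principal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
  (a) For $\lambda=1$ we have $\C_n=1/n$. By \eqref{eq:apriori},
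  $1/(n+1)\le M_n\le s_n\le C/n$. Iterating \eqref{eq:remainder} gives
  $b_n+q_n\le Cn^{-2}$, so the error in \eqref{eq:principal} is $O(n^{-5/2})$.
  Consequently,
  \begin{equation}
    \frac1{M_{n+1}}-\frac1{M_n}=\frac{d-1}d+O(n^{-1/2}),
  \end{equation}
  and the claim follows by summation.

  (b) For $\lambda=1+\varepsilon$ we have $\C_n\to\varepsilon$. By
  \eqref{eq:apriori}, $c\varepsilon\le M_\infty\le\limsup s_n\le C\varepsilon$.
  Then \eqref{eq:remainder} gives $\limsup(b_n+q_n)\le C\varepsilon^2$. Letting
  $n\to\infty$ in \eqref{eq:principal}, we arrive at the bifurcation equation
  \begin{equation}
    \varepsilon M_\infty=\frac{d-1}d\lambda^2M_\infty^2+O(\varepsilon^{5/2}).
  \end{equation}
  Dividing by $M_\infty\ge c\varepsilon$ proves the claim.
\end{proof}

\section{Spin glass and synchronisation on sparse random graphs}
\label{sec:graph}

It remains to prove Theorem~\ref{thm:graph}. The reduction to a tree is modelled
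on \cite{MNS}, the estimator based on self-avoiding paths on \cite{Mas,HS}, and
the comparison of $\mathbb P$ with $\mathbb P^*$ on \cite{CKPZ}. We give the
details, since the spins here are continuous.

The matrices $A(\sigma,\tau)$ have operator norm one and satisfy
\begin{equation}
  \label{eq:A}
  \begin{gathered}
    A(\sigma,\tau)A(\tau,\tau')=A(\sigma,\tau'),\qquad
    A(\sigma,\tau)^{\mathsf T}=A(\tau,\sigma),\\
    \int R\,K(\sigma,R\tau)\D R=\rho A(\sigma,\tau),
  \end{gathered}
\end{equation}
where $\D R$ is the Haar probability measure on $SO(N)$. For $N=2$ the last
identity is immediate. For $N\ge3$ the integral is invariant under the stabiliser
of $\sigma$ acting on the left, and under that of $\tau$ acting on the right. It
is therefore a multiple of $\sigma\tau^{\mathsf T}$, and the factor is
$\int(\sigma\cdot R\tau)K(\sigma,R\tau)\D R=\rho$.

The law of the edges under $\mathbb P^*$ has the density $Z_n$ with respect to
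$\mathbb P$. We now let the number $m$ of edges vary, and set
$F(m)=\mathbb E^*[\log Z_n]$. This is the relative entropy of the two laws, so
$F(m)\ge0$. Let
\begin{equation}
  \begin{split}
    W_m(R)&\defeq\mathbb E^*\big[K(\sigma_1^*,R\sigma_2^*)\mid
    \text{the first $m$ edges}\big],\\
    \delta(m)&\defeq\mathbb E^*\Big[\int W_m\log W_m\D R\Big].
  \end{split}
\end{equation}

\begin{lemma}
  \label{lem:increment}
  The function $\delta$ is non-decreasing, $F(m+1)-F(m)=\delta(m)$, and, for the
  model with $m$ edges, $\rho^2Q_n\le2N\delta(m)$.
\end{lemma}

\begin{proof}
  $W_m(R)$ is a martingale in $m$ and $t\log t$ is convex, which gives the
  monotonicity. Suppose that edge $m+1$ has the endpoints $(1,2)$. Then the
  conditional density of $R_{m+1}$ given the previous edges is $W_m$, and adding
  this edge multiplies $Z_n$ by $W_m(R_{m+1})$. The second claim follows by the
  symmetry between the vertices. Finally, by \eqref{eq:A} and $\int R\D R=0$,
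  \begin{equation}
    \rho\,\mathbb E^*[A(\sigma^*_1,\sigma^*_2)\mid\text{edges}]
    =\int R\,(W_m(R)-1)\D R.
  \end{equation}
  As $\norm R_F^2=N$, Pinsker's inequality gives the last claim.
\end{proof}

\begin{lemma}
  \label{lem:below}
  If $\lambda\le1$, then $\delta(\lfloor dn/2\rfloor)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
  Fix $h\ge1$. Define $W'$ like $W_m$, but condition in addition on all spins at
  graph distance at least $h$ from $\{1,2\}$. Let $\pi$ be the corresponding
  conditional law of $(\sigma_1^*,\sigma_2^*)$. By convexity,
  $\delta(m)\le\mathbb E^*[\int W'\log W'\D R]$. The integral is at most $2\beta$.
  By data processing, it is also at most the relative entropy of $\pi$ with
  respect to $\nu\otimes\nu$.

  The graph has the same law under $\mathbb P^*$ as under $\mathbb P$. With
  probability tending to one, its balls of radius $h$ around $1$ and $2$ are
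  disjoint trees. Each converges in law to the first $h$ generations of a
  Galton--Watson tree with Poisson offspring of mean $d$. When the balls are
  disjoint trees, $\pi$ is a product measure, and each factor depends only on the
  rotations and the boundary spins of its own ball.

  On such a ball, choose $G_x\in SO(N)$ equal to the identity at the centre and
  satisfying $G_{i_e}^{-1}G_{j_e}=R_e$ on all its edges. Given the graph and these
  rotations, the spins $G_x\sigma_x^*$ are distributed according to the free
  state. Given the graph, the mean entropy of each factor of $\pi$ is therefore
  the quantity $I_h$ of the ball. By Theorem~\ref{thm:tree},
  \begin{equation}
    \limsup_{n\to\infty}\delta(\lfloor dn/2\rfloor)\le2c_h/\kappa,
  \end{equation}
  where $c_h$ is the mean of $\C_h$ for the Galton--Watson tree. (The truncation
  at $2\beta$ justifies passing to the limit.) By \eqref{eq:conductance} and
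  Jensen's inequality, $c_1=\lambda$ and $c_{h+1}\le\lambda c_h/(1+c_h)$. For
  $\lambda\le1$ this gives $c_h\le1/h$, and we let $h\to\infty$.
\end{proof}

\begin{lemma}
  \label{lem:above}
  If $\lambda>1$ and $m=\lfloor dn/2\rfloor$, then
  $\liminf_nQ_n\ge N^{-1}(1-\lambda^{-1})^2$.
\end{lemma}

\begin{proof}
  Let $p=2m/(n(n-1))$ and $\ell=\lceil(\log n)^2\rceil$. For vertices $u\ne v$ set
  \begin{equation}
    X_{uv}=\sum_{e:(i_e,j_e)=(u,v)}R_e+\sum_{e:(i_e,j_e)=(v,u)}R_e^{\mathsf T}.
  \end{equation}
  Let $\Gamma$ be the set of sequences $\gamma=(v_0,\dots,v_\ell)$ of distinct
  vertices with $v_0=1$ and $v_\ell=2$. We define
  \begin{equation}
    X_\gamma=X_{v_0v_1}\cdots X_{v_{\ell-1}v_\ell},\qquad
    X=(p\rho)^{-\ell}\abs\Gamma^{-1}\sum_{\gamma\in\Gamma}X_\gamma.
  \end{equation}
  A given edge joins $u$ and $v$ with probability $p/m$, and the edges are
  independent given $\sigma^*$. Hence, by \eqref{eq:A},
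  \begin{equation}
    \label{eq:first}
    \mathbb E^*[X\mid\sigma^*]=A(\sigma_1^*,\sigma_2^*)\prod_{i<\ell}(1-i/m),
  \end{equation}
  and the product tends to one.

  Suppose that $\gamma$ and $\gamma'$ have $j$ steps in common, regarded as
  unordered pairs. We expand $\tr(X_\gamma X_{\gamma'}^{\mathsf T})$ as a sum over
  edge labels. A common step uses either one label twice or two different labels.
  Averaging the rotation of a label that is used once produces a matrix of norm
  $\rho$, and the remaining rotations have norm one. Therefore
  \begin{equation}
    \mathbb E^*\big[\tr(X_\gamma X_{\gamma'}^{\mathsf T})\big]
    \le N(p\rho)^{2\ell-2j}(p+p^2)^j.
  \end{equation}
  Set $\Lambda=(n-\ell)p\rho^2/(1+p)$, which tends to $\lambda$. Then
  $\mathbb E^*[\norm X_F^2]$ is at most $N$ times the average of
  $((n-\ell)/\Lambda)^j$ over independent uniform $\gamma,\gamma'\in\Gamma$.

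  We bound this average for fixed $\gamma$ and $n$ so large that $\Lambda>1$. The
  probability that $t$ prescribed inner positions of $\gamma'$ carry prescribed
  vertices is at most $(n-\ell)^{-t}$. The case $\gamma'=\gamma$ thus contributes
  at most $n\Lambda^{-\ell}=o(1)$. Otherwise, the common steps form maximal runs in
  $\gamma'$, which are vertex disjoint subpaths of $\gamma$. They consist of an
  initial run of length $j_1\ge0$, a final run of length $j_2\ge0$, and $s\ge0$
  inner runs. An inner run is specified by its length, its direction and its
  positions in the two paths, so in at most $2\ell^3$ ways. Together the runs
  prescribe $j+s$ inner positions of $\gamma'$. It follows that
  \begin{equation}
    \begin{split}
      N^{-1}\mathbb E^*[\norm X_F^2]
      &\le o(1)+\sum_{j_1,j_2\ge0}\Lambda^{-j_1-j_2}
      \sum_{s\ge0}\Big(\frac{2\ell^3}{n-\ell}\Big)^s\\
      &=(1-\lambda^{-1})^{-2}+o(1).
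    \end{split}
  \end{equation}

  Since $X$ is a function of the edges and $\norm{A}_F\ge1$, \eqref{eq:first} and
  the Cauchy--Schwarz inequality give
  \begin{equation}
    1-o(1)\le\mathbb E^*\big[\tr\big(X^{\mathsf T}A(\sigma^*_1,\sigma^*_2)\big)\big]
    \le\big(\mathbb E^*[\norm X_F^2]\,Q_n\big)^{1/2}.
  \end{equation}
  This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
  The statements about $Q_n$ follow from
  Lemmas~\ref{lem:increment}--\ref{lem:above}. Let $m=\lfloor dn/2\rfloor$,
  $F=F(m)$ and $L=\log Z_n$. Replacing one edge changes $L$ by at most $2\beta$.
  The bounded differences inequality therefore gives
  \begin{equation}
    \label{eq:conc}
    \log\mathbb E\big[e^{t(L-\mathbb E[L])}\big]\le t^2\beta^2m/2,\qquad t\in\R.
  \end{equation}
  The same bound holds under $\mathbb P^*$ conditionally on $\sigma^*$. For any
  $G_1,\dots,G_n\in SO(N)$, the substitution
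  $R_e\mapsto G_{i_e}R_eG_{j_e}^{-1}$ leaves $Z_n$ unchanged. It maps the planted
  law given $\sigma^*$ to the one given $(G_i\sigma_i^*)_i$. Hence the conditional
  law of $L$ does not depend on $\sigma^*$, and \eqref{eq:conc} also holds with
  $\mathbb E^*$ in place of $\mathbb E$.

  (a) By Lemmas~\ref{lem:increment} and~\ref{lem:below}, $F\le m\delta(m)=o(n)$.
  The variational formula for the relative entropy and \eqref{eq:conc} give
  \begin{equation}
    t\big(F-\mathbb E[L]\big)\le F+t^2\beta^2m/2,\qquad t>0.
  \end{equation}
  Using $F\ge0$ and optimising in $t$, we get
  $\mathbb E[L]\ge-\beta\sqrt{2mF}=-o(n)$. By Jensen's inequality,
  $\mathbb E[L]\le0$.

  (b) Choose $d'\in(\rho^{-2},d)$ and let $m'=\lfloor d'n/2\rfloor$.
  Lemmas~\ref{lem:increment} and~\ref{lem:above} imply that
  $F\ge(m-m')\delta(m')\ge cn$ for large $n$. By concentration under
  $\mathbb P^*$, there is $\varepsilon>0$ with
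  $\mathbb P^*[L\le F/2]\le e^{-2\varepsilon n}$ for large $n$. Since
  $\mathbb E[Z_n]=1$, it follows that
  \begin{equation}
    \mathbb P[L\ge-\varepsilon n]\le\mathbb P[L>F/2]
    +e^{\varepsilon n}\,\mathbb P^*[L\le F/2]
    \le e^{-F/2}+e^{-\varepsilon n}\xrightarrow[n\to\infty]{}0.
  \end{equation}
  By \eqref{eq:conc}, $(L-\mathbb E[L])/n$ tends to zero in
  $\mathbb P$-probability. Hence $\limsup_nn^{-1}\mathbb E[L]\le-\varepsilon$,
  which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} E.~Abbe and E.~Boix-Adser\`a, \emph{An information-percolation bound
for spin synchronization on general graphs}, Ann. Appl. Probab. \textbf{30} (2020).

\bibitem{Bec} W.~Beckner, \emph{Sobolev inequalities, the Poisson semigroup, and
analysis on the sphere $S^n$}, Proc. Natl. Acad. Sci. USA \textbf{89} (1992),
4816--4819.

\bibitem{BRZ} P.~M. Bleher, J.~Ruiz, and V.~A. Zagrebnov, \emph{On the purity of
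the limiting Gibbs state for the Ising model on the Bethe lattice}, J. Stat. Phys.
\textbf{79} (1995).

\bibitem{BCMR} C.~Borgs, J.~Chayes, E.~Mossel, and S.~Roch, \emph{The
Kesten--Stigum reconstruction bound is tight for roughly symmetric binary
channels}, FOCS 2006, arXiv:math/0604366.

\bibitem{CL} J.~\v{C}ern\'y and R.~Locher, \emph{Critical and near-critical
level-set percolation of the Gaussian free field on regular trees},
arXiv:2302.02753.

\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins, and L.~Zdeborov\'a,
\emph{Information-theoretic thresholds from the cavity method}, Adv. Math.
\textbf{333} (2018).

\bibitem{Coo} A.~C.~C. Coolen, N.~S. Skantzos, I.~P\'erez~Castillo, C.~J.
P\'erez~Vicente, J.~P.~L. Hatchett, B.~Wemmenhove, and T.~Nikoletopoulos,
\emph{Finitely connected vector spin systems with random matrix interactions},
J. Phys. A \textbf{38} (2005).

\bibitem{EMP} R.~Eldan, D.~Mikulincer, and H.~Pieters, \emph{Community detection
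and percolation of information in a geometric setting}, Combin. Probab. Comput.
\textbf{31} (2022).

\bibitem{EKPS} W.~Evans, C.~Kenyon, Y.~Peres, and L.~J. Schulman,
\emph{Broadcasting on trees and the Ising model}, Ann. Appl. Probab. \textbf{10}
(2000).

\bibitem{Geo} H.-O. Georgii, \emph{Gibbs measures and phase transitions},
de Gruyter, 1988.

\bibitem{Gro} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math.
\textbf{97} (1975).

\bibitem{GP} Y.~Gu and Y.~Polyanskiy, \emph{Non-linear log-Sobolev inequalities
for the Potts semigroup and applications to reconstruction problems},
arXiv:2005.05444.

\bibitem{GT} F.~Guerra and F.~L. Toninelli, \emph{The high temperature region of
the Viana--Bray diluted spin glass model}, J. Stat. Phys. \textbf{115} (2004).

\bibitem{HS} S.~B. Hopkins and D.~Steurer, \emph{Efficient Bayesian estimation
from few samples: community detection and related problems}, FOCS 2017.

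\bibitem{Iof} D.~Ioffe, \emph{On the extremality of the disordered state for the
Ising model on the Bethe lattice}, Lett. Math. Phys. \textbf{37} (1996).

\bibitem{KS} H.~Kesten and B.~P. Stigum, \emph{Additional limit theorems for
indecomposable multidimensional Galton--Watson processes}, Ann. Math. Statist.
\textbf{37} (1966).

\bibitem{LR} C.~Lupo and F.~Ricci-Tersenghi, \emph{Approximating the XY model on a
random graph with a $q$-state clock model}, Phys. Rev. B \textbf{95} (2017).

\bibitem{Lyo} R.~Lyons, \emph{Random walks and percolation on trees}, Ann. Probab.
\textbf{18} (1990).

\bibitem{Mas} L.~Massouli\'e, \emph{Community detection thresholds and the weak
Ramanujan property}, STOC 2014.

\bibitem{MNS} E.~Mossel, J.~Neeman, and A.~Sly, \emph{Reconstruction and
estimation in the planted partition model}, Probab. Theory Related Fields
\textbf{162} (2015).

\bibitem{MSS} E.~Mossel, A.~Sly, and Y.~Sohn, \emph{Exact phase transitions for
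stochastic block models and reconstruction on trees}, arXiv:2212.03362.

\bibitem{MW} C.~E. Mueller and F.~B. Weissler, \emph{Hypercontractivity for the
heat semigroup for ultraspherical polynomials and on the $n$-sphere}, J. Funct.
Anal. \textbf{48} (1982).

\bibitem{OAI} OpenAI, \emph{The reconstruction threshold for the ferromagnetic
four-state Potts model}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{PP} R.~Pemantle and Y.~Peres, \emph{The critical Ising model on trees,
concave recursions and nonlinear capacity}, Ann. Probab. \textbf{38} (2010).

\bibitem{PS} R.~Pemantle and J.~E. Steif, \emph{Robust phase transitions for
Heisenberg and other models on general trees}, Ann. Probab. \textbf{27} (1999),
876--912.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu, \emph{Application of the
information-percolation method to reconstruction problems on graphs}, Math. Stat.
Learn. (2020).

\bibitem{Sin} A.~Singer, \emph{Angular synchronization by eigenvectors and
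semidefinite programming}, Appl. Comput. Harmon. Anal. \textbf{30} (2011).

\bibitem{Sly} A.~Sly, \emph{Reconstruction for the Potts model}, Ann. Probab.
\textbf{39} (2011).

\end{thebibliography}

\end{document}
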